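\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SM}{\mathcal{S}^2\times\mathcal{M}^2}

\title{Quadratic BSDEs with $\mathbb{L}^2$--terminal data:\\
a short existence proof by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahlali, Eddahbi and Ouknine proved that a scalar backward stochastic
differential equation (BSDE) with square integrable terminal datum is solvable
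in $\SM$ when its generator is continuous and dominated by
$a+b|y|+c|z|+f(|y|)|z|^2$, with $f$ integrable and locally bounded. We derive
this theorem directly from the Lipschitz case. An optional stopping argument
shows that monotone sequences of solutions converge uniformly in time, and
It\^o's formula for the square then gives the convergence of the martingale
parts. No earlier result on quadratic or reflected BSDEs is used, and the
equation is never localized. A few more lines remove the local boundedness
of $f$.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a Brownian motion $W$ in $\R^d$. Its augmented filtration
$(\F_t)_{0\le t\le T}$ is right continuous, and all stopping times below take
values in $[0,T]$. A \emph{generator} is a real function $H(t,\omega,y,z)$ which
is measurable for the product of the progressive $\sigma$--field and the Borel
$\sigma$--field of $\R\times\R^d$. Given a generator $H$ and a real
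$\F_T$--measurable variable $\xi$, we study the equation
\begin{equation}
Y_t=\xi+\int_t^T H(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\qquad 0\le t\le T.
\tag{$eq(\xi,H)$}
\end{equation}
Two spaces will be used:

\smallskip
$\mathcal{S}^2$ := the continuous adapted processes $Y$ with
$\E\sup_{t\le T}|Y_t|^2<\infty$,

\smallskip
$\mathcal{M}^2$ := the progressive processes $Z$ with
$\E\int_0^T|Z_s|^2ds<\infty$.

\begin{definition}
A pair $(Y,Z)$, with $Y$ continuous and adapted and $Z$ progressive, solves
$eq(\xi,H)$ if, almost surely, $\int_0^T(|Z_s|^2+|H(s,Y_s,Z_s)|)\,ds$ is finite
and the equation holds for all $t$.
\end{definition}

Quadratic BSDEs (QBSDEs) were solved by Kobylanski \cite{Kob} for bounded $\xi$,
and by Briand and Hu \cite{BH} for $\xi$ with exponential moments. Bahlali,
Eddahbi and Ouknine \cite{BEO} found that a second moment is enough when the
coefficient of $|z|^2$ is an integrable function of $y$. Their main existence
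theorem provides a solution in $\SM$ under the following assumptions.

\medskip\noindent\textbf{(H1)} \ $\E|\xi|^2<\infty$.

\smallskip\noindent\textbf{(H2)} \ For a.e.\ $(t,\omega)$, the map
$(y,z)\mapsto H(t,y,z)$ is continuous.

\smallskip\noindent\textbf{(H3)} \ There are constants $a,b,c\ge0$ and an
integrable Borel function $f:\R_+\to\R_+$ such that, for a.e.\ $(t,\omega)$ and
all $(y,z)$,
\[
|H(t,y,z)|\le a+b|y|+c|z|+f(|y|)|z|^2 .
\]
\noindent\textbf{(H4)} \ The function $f$ is locally bounded.

\medskip\noindent
(Asking $f$ to be Borel costs nothing: a locally bounded Lebesgue measurable
function has a locally bounded Borel majorant which equals it a.e.)

The proofs known to us follow one of two routes. The first solves two
dominating QBSDEs, takes their solutions as barriers, and invokes the theorem of
Essaky and Hassani \cite{EH} on doubly reflected QBSDEs. It remains then to show
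that the reflection vanishes; see \cite{BEO,Bah}. The second stops the
approximating solutions so as to make them bounded, as in \cite{BH}, applies
Kobylanski's monotone stability theorem, and pastes the limits together; see
\cite{BEO,Yang}. The general existence theory of \cite{FHT} also proceeds in
this way. On both routes the passage to the limit in the quadratic term is left
to the quoted theorem. In \cite{Kob} it is done by extracting a weak limit of
the $Z$--components and upgrading it to a strong limit with an exponential test
function. One may therefore ask:

\smallskip
\emph{Is there a short way from Lipschitz BSDEs to the theorem of \cite{BEO}
which needs none of this?}

\smallskip
We give one. The idea is easiest to see when $a=b=c=0$. There is then an
increasing Lipschitz function $u$, depending only on $f$, such that $u(Y)$ and
$u(-Y)$ are submartingales for every solution in $\SM$. If a sequence of
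solutions increases, its limit is lower semicontinuous in time and inherits both
submartingale inequalities. One inequality controls the limit along increasing
stopping times, the other along decreasing ones. This is just enough to run the
proof of Dini's theorem with stopping times, so the convergence is uniform
(Lemma \ref{dini}). The quadratic term then enters the estimate of $Z^n-Z^m$
only through a bound in $\mathbb{L}^1$.

The closest earlier work is that of Barrieu and El Karoui \cite{BE}, who prove
monotone stability under exponential integrability without using \cite{Kob}. The
idea that submartingale properties of transforms of both $Y$ and $-Y$ force
continuity is theirs, and so is the plan of treating $Y$ first and the
martingale parts afterwards (compare also \cite{BP}). They obtain continuity
from the decomposition theory of submartingales with left and right limits. Our
contribution is the elementary Lemma \ref{dini}, which replaces that theory, and
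the resulting proof for $\mathbb{L}^2$ data. The stopping times in the lemma are
modelled on the classical proof that a regular submartingale has a continuous
compensator \cite[Section 1.4]{KS}. Our test functions are variants of those in
\cite{BEO,Yang}. The approximation combines the inf--convolution of \cite{LSM}
with the separate treatment of positive and negative parts found in \cite{BH}.

Besides textbook stochastic calculus, we take for granted only the following
two facts.

\medskip\noindent\textbf{(L)} \ \emph{Assume {\rm(H1)}. If a generator $G$ is
Lipschitz in $(y,z)$, uniformly in $(t,\omega)$, and
$G(\cdot,0,0)\in\mathcal{M}^2$, then $eq(\xi,G)$ has a unique solution $(Y,Z)$
in $\SM$ \cite{PP}. If $G'\ge G$ is another such generator, with solution
$(Y',Z')$, then a.s.\ $Y'_t\ge Y_t$ for all $t$ \cite[Theorem 2.2]{EPQ}.}

\medskip
Section 2 contains the change of variable formula and the a priori estimates.
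The existence theorem is proved in Section 3. Section 4, which is not needed for
that proof, shows that (H4) can be dropped.

\section{It\^o--Krylov's formula and a priori estimates in QBSDEs}

\subsection{The change of variable formula}

Since $f$ may be discontinuous, our test functions need not be $\mathcal{C}^2$.
The formula below contains the It\^o--Krylov formula of \cite{BEO}. It is
classical (see \cite[Chapter VI]{RY}), as is the monotone class proof that we
include.

\begin{lemma}\label{ito}
Let $X$ be a real continuous semimartingale. Let $\varphi\in\mathcal{C}^1(\R)$
be such that $\varphi'$ is a primitive of a locally integrable Borel function
$g$. Then, a.s., $\int_0^T|g(X_s)|\,d\langle X\rangle_s<\infty$ and, for all $t$,
\[
\varphi(X_t)=\varphi(X_0)+\int_0^t\varphi'(X_s)\,dX_s
+\frac12\int_0^t g(X_s)\,d\langle X\rangle_s .
\]
\end{lemma}

\begin{proof}
We may take $\varphi(0)=\varphi'(0)=0$, so that $g$ determines $\varphi$. The
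functions $g$ for which the lemma holds form a vector space $\mathcal{G}$, which
contains the continuous functions by It\^o's formula. Suppose that
$g_k\in\mathcal{G}$, $0\le g_k\uparrow g$, and $g$ is locally integrable. The
corresponding $\varphi_k,\varphi_k'$ tend to $\varphi,\varphi'$ locally
uniformly. Hence the first three terms of the formula converge in probability.
The last one converges monotonically, necessarily to a finite limit. Thus
$g\in\mathcal{G}$. By the monotone class theorem $\mathcal{G}$ contains all
bounded Borel functions, and the truncations $g^\pm\wedge k$ give the general
case.
\end{proof}

\subsection{A priori estimates}

For $f$ as in (H3), put
\[
u(y):=\int_0^y\exp\Big(4\int_0^x f(|r|)\,dr\Big)dx,
\qquad M:=\exp\Big(4\int_0^\infty f(r)\,dr\Big).
\]
Then $u''=4f(|\cdot|)u'$ a.e., $M^{-1}\le u'\le M$ on $\R$, and $u'\ge1$ on
$\R_+$. In the sequel, $C$ stands for constants which depend only on
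$a,b,c,T,\E|\xi|^2$ and an upper bound for $M$.

\begin{proposition}\label{apriori}
Assume {\rm(H1)} and {\rm(H3)}. Let $(Y,Z)\in\SM$ solve $eq(\xi,H)$, and write
$h_s:=H(s,Y_s,Z_s)$. Then
\begin{equation}\label{bound}
\E\Big[\sup_{t\le T}|Y_t|^2
+\int_0^T\big(|Z_s|^2+f(|Y_s|)|Z_s|^2+|h_s|\big)\,ds\Big]\le C .
\end{equation}
Moreover, for both signs and all stopping times $\sigma\le\tau$,
\begin{equation}\label{sub}
\E\,u(\pm Y_\sigma)\le \E\,u(\pm Y_\tau)+C\sqrt{\E(\tau-\sigma)} .
\end{equation}
\end{proposition}

\begin{proof}
Put $\ell_s:=a+b|Y_s|+c|Z_s|$, so that $|h|\le\ell+f(|Y|)|Z|^2$. The function
$w(y):=u(|y|)^2$ has a locally absolutely continuous derivative, and
\[
y^2\le w(y)\le M^2y^2,\qquad |w'(y)|\le2M^2|y|,\qquad
\tfrac12w''(y)=u'(|y|)^2+2f(|y|)|w'(y)| .
\]
By Lemma \ref{ito}, the drift of $w(Y)$ is
$\frac12w''(Y)|Z|^2-w'(Y)h\ge|Z|^2-2M^2|Y|\ell$. Its local martingale part is a
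martingale, because $\sup_t|Y_t|\,(\int_0^T|Z_s|^2ds)^{1/2}$ is integrable. As
$2M^2|Y|\ell\le C(1+|Y|^2)+\frac12|Z|^2$, we get
\[
\E|Y_t|^2+\frac12\E\int_t^T|Z_s|^2ds\le C+C\int_t^T\E|Y_s|^2ds .
\]
Gronwall's lemma gives $\E\int_0^T(|Y_s|^2+|Z_s|^2)\,ds\le C$, and so
$\E\int_0^T\ell_s^2\,ds\le C$.

Next, the drift of $u(\pm Y)$ is
$u'(\pm Y)\big(2f(|Y|)|Z|^2\mp h\big)\ge M^{-1}f(|Y|)|Z|^2-M\ell$, and its
martingale part is square integrable. By optional stopping,
\[
u(\pm Y_\sigma)+\frac1M\,\E\Big[\int_\sigma^\tau f(|Y_s|)|Z_s|^2ds\,\Big|\,\F_\sigma\Big]
\le\E\Big[u(\pm Y_\tau)+M\int_\sigma^\tau\ell_s\,ds\,\Big|\,\F_\sigma\Big].
\]
Taking expectations and using the Cauchy--Schwarz inequality, we obtain
\eqref{sub}. The choice $(\sigma,\tau)=(t,T)$ gives
$|Y_t|\le u(|Y_t|)\le M\,\E[\,|\xi|+\int_0^T\ell_s\,ds\mid\F_t]$, so Doob's
inequality bounds $\E\sup_t|Y_t|^2$. The choice $(\sigma,\tau)=(0,T)$ then bounds
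$\E\int_0^Tf(|Y_s|)|Z_s|^2ds$, and hence $\E\int_0^T|h_s|\,ds$.
\end{proof}

\section{QBSDEs with $\mathbb{L}^2$ terminal data and continuous generators}

The following statement is Theorem 4.1 in the arXiv version of \cite{BEO}. It
includes Theorem 2.2 there, in which $f$ is continuous.

\begin{theorem}\label{main}
Under {\rm(H1)--(H4)}, the BSDE $eq(\xi,H)$ has a solution in $\SM$.
\end{theorem}

We first study monotone sequences of solutions, and then construct such
sequences from (L).

\subsection{Monotone sequences of solutions}

\begin{lemma}\label{dini}
Let $(Y^n)$ be a monotone sequence of continuous adapted processes with
$\sup_n\E\sup_t|Y^n_t|<\infty$. Suppose that every $Y^n$ satisfies \eqref{sub},
with the same $u$ and $C$. Then, almost surely, $(Y^n)$ converges uniformly on
$[0,T]$.
\end{lemma}

\begin{proof}
The hypotheses are unchanged if $Y^n$ is replaced by $-Y^n$, so let the sequence
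be nondecreasing. Its limit $Y$ is progressive and has lower semicontinuous
paths. The variable $\sup_{n,t}|Y^n_t|$ is integrable by monotone convergence.
Hence $Y$ also satisfies \eqref{sub}, by dominated convergence.

\smallskip\noindent\emph{Step 1. If a monotone sequence of stopping times
$\rho_j$ tends to $\rho$, then}
\begin{equation}\label{liminf}
\liminf_{j\to\infty}Y_{\rho_j}=Y_\rho\quad\text{a.s.}
\end{equation}
Set $\phi(y):=u(y)$ if $\rho_j\uparrow\rho$, and $\phi(y):=-u(-y)$ if
$\rho_j\downarrow\rho$. In both cases $\phi$ is Lipschitz and strictly
increasing, and \eqref{sub} says that
\[
\E\,\phi(Y_{\rho_j})\le\E\,\phi(Y_\rho)+C\sqrt{\E|\rho_j-\rho|}.
\]
By Fatou's lemma, $\E\,\phi(\liminf_jY_{\rho_j})\le\E\,\phi(Y_\rho)$. Since
$\liminf_jY_{\rho_j}\ge Y_\rho$ by lower semicontinuity, \eqref{liminf} follows.

\smallskip\noindent\emph{Step 2.} Fix $\varepsilon>0$. It suffices to show that
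the event $A:=\{\sup_t(Y_t-Y^n_t)>\varepsilon\text{ for all }n\}$ is negligible.
The stopping times
\[
\tau_{n,m}:=\inf\{t:\ Y^m_t-Y^n_t\ge\varepsilon\}\wedge T
\]
are nonincreasing in $m$ and nondecreasing in $n$. So there are stopping times
$\sigma_n$ and $\sigma$ with $\tau_{n,m}\downarrow\sigma_n$ as $m\to\infty$, and
$\sigma_n\uparrow\sigma$. On $A$, for fixed $n$ and large $m$, the set defining
$\tau_{n,m}$ is closed and nonempty. Therefore, for $k\le n$,
\[
Y_{\tau_{n,m}}\ \ge\ Y^m_{\tau_{n,m}}\ \ge\ Y^n_{\tau_{n,m}}+\varepsilon
\ \ge\ Y^k_{\tau_{n,m}}+\varepsilon .
\]
Let $m\to\infty$ and then $n\to\infty$, using \eqref{liminf} and the continuity
of $Y^k$ each time. We find that, a.s.\ on $A$,
$Y_\sigma\ge Y^k_\sigma+\varepsilon$ for every $k$. But
$Y^k_\sigma\to Y_\sigma$, which is a.s.\ finite. Thus $\mathbb{P}(A)=0$.
\end{proof}

\begin{proposition}\label{stab}
Assume {\rm(H1)}. Let the generators $H_n$ satisfy {\rm(H3)} and {\rm(H4)} with
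the same $a,b,c,f$. Suppose that, for a.e.\ $(t,\omega)$, they converge locally
uniformly in $(y,z)$ to a generator $H$ satisfying {\rm(H2)}. Let
$(Y^n,Z^n)\in\SM$ solve $eq(\xi,H_n)$, with $(Y^n)$ monotone. Then $eq(\xi,H)$
has a solution $(Y,Z)\in\SM$ with $Y=\lim_nY^n$.
\end{proposition}

\begin{proof}
By Proposition \ref{apriori} and Lemma \ref{dini}, $Y^n$ converges a.s.\
uniformly to a continuous adapted process $Y$. Write
$h^n_s:=H_n(s,Y^n_s,Z^n_s)$ and $\delta_{n,m}:=\sup_t|Y^n_t-Y^m_t|$. It\^o's
formula for $|Y^n-Y^m|^2$ gives
\[
\int_0^T|Z^n_s-Z^m_s|^2ds\le2\delta_{n,m}\int_0^T|h^n_s-h^m_s|\,ds
-2\int_0^T(Y^n_s-Y^m_s)(Z^n_s-Z^m_s)\,dW_s .
\]
The stochastic integral has quadratic variation at most
$\delta_{n,m}^2\int_0^T|Z^n_s-Z^m_s|^2ds$. Now $\delta_{n,m}\to0$ a.s.\ as
$n,m\to\infty$, while the $ds$--integrals are bounded in $\mathbb{L}^1(\Omega)$
by \eqref{bound}. So both terms on the right tend to $0$ in probability.

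By the Borel--Cantelli lemma, we can pass to a subsequence for which
$\sum_n\|Z^{n+1}-Z^n\|_{\mathbb{L}^2(0,T)}<\infty$ a.s. Then $Z^n$ converges
a.e.\ to a progressive process $Z$, and
\[
|Z^n|\le Z^*:=|Z^1|+\sum_k|Z^{k+1}-Z^k|\in\mathbb{L}^2(0,T)\quad\text{a.s.}
\]
In particular $\int_t^TZ^n_s\,dW_s\to\int_t^TZ_s\,dW_s$ in probability. By
\eqref{bound} and Fatou's lemma, $(Y,Z)\in\SM$.

Finally, $h^n_s\to h_s:=H(s,Y_s,Z_s)$ a.e. The variable $R:=\sup_{n,t}|Y^n_t|$
is a.s.\ finite, and
\[
|h^n_s|\le a+bR+cZ^*_s+\Big(\sup_{[0,R]}f\Big)(Z^*_s)^2 .
\]
By (H4) and dominated convergence in $s$, we have
$\int_0^T|h^n_s-h_s|\,ds\to0$ a.s. We can thus let $n\to\infty$ in
$eq(\xi,H_n)$ for each $t$. By continuity, $eq(\xi,H)$ holds a.s.\ for all $t$.
\end{proof}

\subsection{The BSDE $eq(\xi,H)$ with $|H|\le a+b|y|+c|z|+f(|y|)|z|^2$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H^+$ and $H^-$ be the positive and negative parts of $H$. Writing
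$x=(y,z)$, define
\[
H^\pm_n(t,x):=\inf_{q\in\mathbb{Q}^{1+d}}\big\{H^\pm(t,q)+n|x-q|\big\}.
\]
These generators are nonnegative, $n$--Lipschitz in $x$ and nondecreasing in
$n$. Wherever $H(t,\cdot)$ is continuous, the infimum may be taken over all of
$\R^{1+d}$. Then $H^\pm_n\le H^\pm$, and only the points with
$|x-q|\le H^\pm(t,x)/n$ matter. So $H^\pm_n\uparrow H^\pm$, locally uniformly in
$x$ by Dini's theorem. Moreover, $H^+_n-H^-_p$ and $H^+-H^-_p$ are bounded in
absolute value by $H^++H^-=|H|$. They therefore satisfy (H2)--(H4) with the same
$a,b,c,f$.

By (L), $eq(\xi,H^+_n-H^-_p)$ has a solution $(Y^{n,p},Z^{n,p})\in\SM$, and
$Y^{n,p}$ is nondecreasing in $n$ and nonincreasing in $p$. For fixed $p$,
Proposition \ref{stab} gives a solution $(Y^p,Z^p)\in\SM$ of
$eq(\xi,H^+-H^-_p)$ with $Y^p=\lim_nY^{n,p}$. The sequence $(Y^p)$ is
nonincreasing, so a second application of Proposition \ref{stab} gives a
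solution of $eq(\xi,H)$ in $\SM$.
\end{proof}

\section{Krylov's estimate and QBSDEs with locally unbounded $f$}

Assumption (H4) has served only once, for the dominated convergence at the end
of the proof of Proposition \ref{stab}. It can be replaced there by an estimate
of Krylov's type (compare \cite[Section 3]{BEO}), which is already contained in
\eqref{bound}.

\begin{corollary}\label{krylov}
In the setting of Proposition \ref{apriori}, every Borel function
$\psi:\R\to\R_+$ satisfies
\[
\E\int_0^T\psi(Y_s)|Z_s|^2ds\le C\,\|\psi\|_{\mathbb{L}^1(\R)} .
\]
\end{corollary}

\begin{proof}
By scaling, it is enough to bound the left side by $C$ when
$\|\psi\|_{\mathbb{L}^1(\R)}\le1$. Assumption (H3) remains true with
$f(r)+\psi(r)+\psi(-r)$ in place of $f(r)$, and this multiplies $M$ by at most
$e^4$. Now apply \eqref{bound}.
\end{proof}

\begin{theorem}\label{ext}
Under {\rm(H1)--(H3)} alone, the BSDE $eq(\xi,H)$ has a solution in $\SM$.
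\end{theorem}

\begin{proof}
Keep the notation of the proof of Proposition \ref{stab}. We only have to show
that $\int_0^T|h^n_s-h_s|\,ds\to0$ in probability. By \eqref{bound} and Fatou's
lemma, $h\in\mathbb{L}^1(0,T)$ a.s. For $K>0$, the process
$D:=|h|+a+bR+cZ^*+K(Z^*)^2$ therefore also lies in $\mathbb{L}^1(0,T)$ a.s., and
\[
|h^n-h|\le\big(|h^n-h|\wedge D\big)+\big(f(|Y^n|)-K\big)^+|Z^n|^2 .
\]
The integral of the first term tends to $0$ a.s., by dominated convergence. By
Corollary \ref{krylov}, the integral of the second has expectation at most
$C\int_0^\infty(f(r)-K)^+dr$. This bound does not depend on $n$ and tends to $0$
as $K\to\infty$.
\end{proof}

\begin{remark}
The existence theorems for dominated generators in \cite{BEO,Yang,Bah} assume
that $f$ is locally bounded. Theorem \ref{ext} also covers, for instance, the
continuous generator
\[
H(y,z):=e^{-|y|}\,|y|^{-1/2}\,\min(1,|y||z|)\,|z|^2\quad(y\ne0),
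\qquad H(0,z):=0 .
\]
It satisfies {\rm(H3)} with $f(r)=e^{-r}r^{-1/2}$ for $r>0$. Letting
$|z|\to\infty$ shows that no smaller $f$ will do, so {\rm(H4)} fails.
\end{remark}

\end{document}
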